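\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Dt}{\mathcal{D}^{(t)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\score}{score}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Diffusion distances for changing data without a known correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

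\begin{abstract}
Diffusion distances compare data recorded by different sensors, provided
one knows which points correspond. We determine when this knowledge can be
dispensed with. Two unknown $C^s$ embeddings, $s\ge2$, each record about $n$
random points of a $d$-dimensional manifold, with noise of size $\sigma$.
About $m$ points are recorded by both, but nothing marks them. We show that
the map between the sensors, and with it the pointwise and global diffusion
distances, can be recovered in polynomial time once $m$ exceeds a constant
multiple of
\[
n^{2/(s+1)}+n\,\sigma^{d(s-1)/(2s)}+n^2\sigma^{d+2s-2}.
\]
For $d\geq2$ this threshold is optimal up to logarithmic factors: below it,
no method can tell a vanishing diffusion distance from one of order one. We
assume no isometry, no monotonicity and no labeled pairs.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

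In this paper we study how to compare two graphs that were built from
overlapping data by different sensors, when we are not told which vertices
they have in common. Coifman and Hirn \cite{CH} extended the diffusion maps
of \cite{CL} to data that changes with a parameter, such as the time or the
sensor. Their distances never compare a reading of one sensor directly with
a reading of another. They do, however, require a known bijection between
the data sets, or at least a known and sufficiently large common subset.
Going beyond this requirement is the first problem left open in \cite{CH}.

For an example, suppose that two cameras with different spectral bands
measure specimens from one collection, and that the labels of the specimens
are lost or withheld. Each camera produces a cloud of spectra. The clouds
are related by an unknown nonlinear map, both are noisy, and most specimens
may have been measured only once. The same situation arises for two
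anonymized databases that record different features of overlapping
populations.

At first sight nothing can be done. If one sensor is composed with a measure
preserving diffeomorphism of the underlying manifold, then the law of each
cloud stays the same, while the diffusion distance between the two can
change by an amount of order one. No comparison of the two distributions can
therefore recover that distance. A finite sample, though, has irregularities
that its distribution does not have. Shared points leave the same
irregularities in both clouds, and a smooth map has too few degrees of
freedom to align them by accident.

Our contribution is to find how much overlap this effect needs. Suppose the
sensors are of class $C^s$, each records about $n$ points of a
$d$-dimensional manifold with noise of size $\sigma$, and about $m$ points
are shared. The critical overlap is
\begin{equation}\label{eq:threshold}
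m_*\triangleq n^{2/(s+1)}+n\,\sigma^{d(s-1)/(2s)}+n^2\sigma^{d+2s-2}.
\end{equation}
If $m\ge Cm_*$, a polynomial time algorithm predicts, for every recorded
point, what the other sensor would have read, and all diffusion distances
follow. If $m\le m_*/(\log n)^C$, no algorithm succeeds, whatever its running
time. Thus without noise $Cn^{2/3}$ unmarked common points suffice for $C^2$
sensors in every dimension, and any positive power of $n$ suffices for
smooth sensors. With full overlap the noise may be of order
$n^{-1/(d+2s-2)}$, which is far larger than the spacing $n^{-1/d}$ of the
points.

Earlier ways of aligning data by diffusion use known pairs of points
\cite{LKC,CH,LT}. Spectral Gromov--Wasserstein distances and their
relaxations \cite{Memoli,Tsitsulin} use none, but they compare shapes up to
isometry and cannot see the change described above. Results on recovering a
manifold from local spectral data \cite{BKL,HL} likewise concern spaces that
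are nearly isometric. Closest to our setting is the theory of geometric
graph matching. There the two clouds differ by noise alone \cite{KNW}, or by
noise and an unknown orthogonal map \cite{WWXY,EGMM}. Regression from
shuffled data has been analyzed for linear maps \cite{PWC} and for monotone
or cyclically monotone maps \cite{RW,SS}. To our knowledge, no threshold was
known for general smooth maps.

Several of our tools have earlier sources. Aligning point patterns through
local windows is the principle of geometric hashing \cite{LW} and of particle
image velocimetry \cite{Adrian}. The first term of \eqref{eq:threshold} is
an analog, for pairs of points, of the number of random points through which
a smooth surface can pass \cite{ADHT}, and scanning over local polynomials
is used in \cite{ADH} to detect such structures. Our lower bounds use
multiscale priors, as in \cite{ACHZ}, and truncated second moments organized
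by cycles, as in \cite{WXY}.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation
and reviews the diffusion distances. Section \ref{sec:recover} gives the
data model, the recovery theorem and the algorithm. In Section
\ref{sec:sampling} we deduce a sampling theorem for the diffusion distances
and state its converse. Section \ref{sec:app} contains applications, and
Section \ref{sec:conclusion} some open questions. The recovery theorem is
proved in \ref{app:upper} and the converse in \ref{app:lower}.

\section{Notation and preliminaries}\label{sec:prelim}

This section collects the definitions and standard facts that we use.

\subsection{Notation}

Let $X$ be a closed, connected, smooth Riemannian manifold of dimension $d$.
We fix an integer $s\ge2$, an ambient dimension $d'$ and a bound $\Lambda$.
The constants $c,C,C_1,\ldots$ may depend on $X,s,d',\Lambda$, and on a
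diffusion time $t$ or a probability exponent $A$ when these appear. They
never depend on $n$, $m$ or $\sigma$. We always take $n$ large. Euclidean
balls are written $B(a,r)$. The symbol $|E|$ denotes the cardinality of a
finite set and the volume of any other set. For a signed measure,
$\|\cdot\|$ is the total variation norm.

\subsection{Diffusion distances}\label{sec:diffusion}

A sensor is a map $f_\alpha:X\to\R^{d'}$, together with a probability
measure $\mu_\alpha$ on $X$ from which it draws points. Define
\begin{gather*}
k_\alpha(x,y)\triangleq e^{-|f_\alpha(x)-f_\alpha(y)|^2},\qquad
\deg_\alpha(x)\triangleq\int_Xk_\alpha(x,y)\,d\mu_\alpha(y),\\
a_\alpha(x,y)\triangleq
\frac{k_\alpha(x,y)}{\sqrt{\deg_\alpha(x)\deg_\alpha(y)}}.
\end{gather*}
Let $a_\alpha^{(t)}$, $t\in\N$, be the kernel of the $t^{\rm th}$ power of the
operator on $L^2(\mu_\alpha)$ with kernel $a_\alpha$. Given a second sensor
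$\beta$, the pointwise and global diffusion distances are
\begin{align*}
D^{(t)}(x_\alpha,y_\beta)&\triangleq
\big\|a_\alpha^{(t)}(x,\cdot)-a_\beta^{(t)}(y,\cdot)\big\|_{L^2(\mu_\alpha)},\\
\Dt(\Gamma_\alpha,\Gamma_\beta)^2&\triangleq
\int_XD^{(t)}(x_\alpha,x_\beta)^2\,d\mu_\alpha(x),
\end{align*}
where $\Gamma_\alpha=(X,k_\alpha)$ is the weighted graph of the sensor. For
$\mu_\alpha=\mu_\beta$ these are the distances of \cite{CH}. The
correspondence enters through the norm, in which both kernels are evaluated
at the same point.

\subsection{Poisson processes}\label{sec:poisson}

Let $\{\omega_i\}$ be a Poisson process with finite intensity measure
$\lambda$. For bounded $G$, the centered sum
$I_1(G)=\sum_iG(\omega_i)-\int G\,d\lambda$ satisfies Bernstein's inequality
\begin{equation}\label{eq:bernstein}
\PP(|I_1(G)|>x)\le2\exp\big(-c\min\{x^2/v,\;x/b\}\big),
\end{equation}
with $v=\int G^2d\lambda$ and $b=\|G\|_\infty$. The same bound holds for a sum
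of independent centered variables that are bounded by $b$ and have total
variance $v$ \cite{BLM}. For bounded $F$ one has
\begin{equation}\label{eq:chaos}
\sum_{i\ne j}F(\omega_i,\omega_j)=\iint F\,d\lambda\,d\lambda+I_1(G)+I_2(F),
\qquad G=\int\big(F(\cdot,\omega)+F(\omega,\cdot)\big)\,d\lambda(\omega),
\end{equation}
where $I_2(F)$ has mean zero and variance at most $2\iint F^2$. Suppose that
$|F|\le1$ and that $F$ is supported in $\Omega\times\Omega$. Then $I_2(F)$
depends only on the points in $\Omega$. If there are $J$ of these, then
\begin{equation}\label{eq:I2}
|I_2(F)|\le(J+\lambda(\Omega))^2,\qquad
\E\,I_2(F)^p\le C(p)\,(1+\lambda(\Omega))^p\quad\text{for even }p.
\end{equation}
The second bound holds because the moment is a sum of integrals indexed by
partitions of $2p$ variables into blocks of size at least two. See
\cite[Chapter 12]{LP}.

\section{Recovering the correspondence between two sensors}\label{sec:recover}

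In this section we describe the data and show how to translate the readings
of one sensor into those of the other.

\subsection{The data model}

Let $1\le m\le n$ and $\sigma\ge0$. A model consists of two sensors, a
probability measure $\nu$ for the shared points, and two noise laws.

\begin{assumption}\label{ass:model}
For $\iota\in\{\alpha,\beta\}$ we assume the following:
\begin{enumerate}
\item $\|f_\iota\|_{C^s}\le\Lambda$, and
$|f_\iota(x)-f_\iota(y)|\ge\dist(x,y)/\Lambda$ for all $x,y\in X$.
\item The densities of $\mu_\iota$ and $\nu$ lie between $1/\Lambda$ and
$\Lambda$, the density of $\mu_\iota$ has $C^{s-1}$ norm at most $\Lambda$,
and $m\nu\le n\mu_\iota$.
\item The noise law of sensor $\iota$ is supported in the closed ball of
radius $\sigma$ about the origin of $\R^{d'}$.
\end{enumerate}
\end{assumption}

Let $S$, $S_\alpha$, $S_\beta$ be independent Poisson processes on $X$ with
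intensities $m\nu$, $n\mu_\alpha-m\nu$ and $n\mu_\beta-m\nu$. Sensor $\iota$
sees the set $X_\iota\triangleq S\cup S_\iota$. For each $x\in X_\iota$ it
produces the \emph{reading} $f_\iota(x)+\xi$, where $\xi$ is an independent
draw from its noise law. The data are the two unordered clouds of readings.
The sensors, the densities, the noise laws and the set $S$ are unknown. The
case $m=n$, $\mu_\alpha=\mu_\beta=\nu$ is the sampling model of \cite{CH},
with noise added and the bijection hidden.

\subsection{The recovery theorem}

Our accuracy will be
\[
\varepsilon_n\triangleq\sigma+\Big(\frac{\log n}{m}\Big)^{s/d}
+\Big(\frac{n^2\sigma^d\log n}{m^2}\Big)^{s/d}.
\]
For $m\ge m_*$ the last term is at most $\sigma(\log n)^{s/d}$, and
$\varepsilon_n$ is bounded by a negative power of $n$. For
$m\ge m_*\sqrt{\log n}$ the last term is at most $\sigma$.

\begin{theorem}\label{thm:recover}
For every $A>0$ there are constants $C_0,C$ and a polynomial time algorithm
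with the following property. Suppose that Assumption \ref{ass:model} holds
and that $m\ge C_0m_*$. Given $n,m,\sigma$ and the two clouds, the algorithm
assigns to every reading two vectors $\widehat f_\alpha,\widehat
f_\beta\in\R^{d'}$. With probability at least $1-n^{-A}$, every reading
satisfies
\[
|\widehat f_\alpha-f_\alpha(x)|+|\widehat f_\beta-f_\beta(x)|\le C\varepsilon_n,
\]
where $x\in X$ is the point that produced it.
\end{theorem}

The conclusion covers all points, including those that the other sensor
never saw. We give some intuition for the three terms of $m_*$.

On a cell of radius $\ell$, a $C^s$ map can be displaced by $\ell^s$
independently of the other cells. The number of pairs of readings that it
can reach in this way is about $n^2\ell^{d+sd}$. This is of order one when
the number $\ell^{-d}$ of cells is $n^{2/(s+1)}$. So a wrong map can match
$n^{2/(s+1)}$ pairs exactly.

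With noise, the relevant cells have radius $\ell=\sigma^{1/s}$. The $m\ell^d$
true pairs in a cell must exceed the standard deviation
$(n^2\ell^d\sigma^d)^{1/2}$ of the number of accidental pairs. This gives the
second term.

Finally, the two densities may have ripples of wavelength $\sigma$ and height
$\sigma^{s-1}$. These can add or remove $n^2\sigma^{d+2s-2}$ apparent pairs,
which gives the third term.

\subsection{Mapping one data set into another}\label{sec:algorithm}

The algorithm uses a tolerance $h$ and a window radius $r$. For a large
constant $L$, set
\begin{equation}\label{eq:hr}
h\triangleq\max\{\sigma,(L/m)^{s/d}\},\qquad
r^d\triangleq\max\Big\{h^{d/s},\;\frac{L\log n}{m},\;
\frac{Ln^2h^d\log n}{m^2}\Big\}.
\end{equation}
Let $\chi:\R^d\to[0,1]$ be smooth, equal to one on $B(0,1/2)$, and supported
in $B(0,1)$. Let $K:\R^d\to\R$ be smooth and compactly supported, equal to
one on a large fixed ball, and orthogonal to all polynomials of degree less
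than $3s$, including the constants.

\begin{enumerate}
\item Cover each cloud by a bounded number of charts. A chart gives the
readings in a small ball coordinates in $\R^d$, by projecting them onto an
approximate tangent plane.
\item Take an $\alpha$-chart and a point $u$ of a grid of mesh $r/\sqrt d$ in
it. For each $\beta$-chart, and each map $g:B(u,2r)\to\R^d$ in a finite list
$\F_u$, compute
\begin{equation}\label{eq:score}
\score(g)\triangleq\sum_{y}\sum_{v\in g(B(u,2r))}
\chi\Big(\frac{y-u}{r}\Big)\,K\Big(\frac{y-g^{-1}(v)}{h}\Big).
\end{equation}
Here $y$ and $v$ run over the coordinates of the readings in the two charts.
Keep the $\beta$-chart and the map $\widehat g$ with the highest score.
\item For each $\alpha$-reading, choose a chart and a point $u$ such that its
coordinate $y$ lies in $B(u,r)$. Consider the $\beta$-readings with
coordinates in $B(\widehat g(y),r)$. Fit them, as a function of their
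coordinates, by a polynomial of degree $s-1$ with least maximal error. Let
$\widehat f_\beta$ be its value at $\widehat g(y)$, and let $\widehat
f_\alpha$ be the reading itself.
\end{enumerate}
The $\beta$-readings are treated by exchanging the two sensors. The charts
and the lists $\F_u$ are constructed in \ref{app:upper}.

The size of the window is what makes the search both efficient and sharp. It
contains only $O(\log n)$ cells of radius $h^{1/s}$, so that polynomially
many maps approximate all $C^s$ maps on it. It nevertheless holds enough
evidence to reject polynomially many wrong maps.

\begin{remark}\label{rem:variants}
Theorem \ref{thm:recover} also holds for samples of fixed sizes $m$, $n-m$,
$n-m$, since the Poisson processes have these sizes with probability at least
$cn^{-3/2}$. Gaussian noise is covered by truncation, at the cost of a factor
$C\sqrt{\log n}$ in $\sigma$.

It is also enough to be given the two unlabeled graphs with Gaussian weights.
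Each graph determines its cloud up to a rigid motion. Apply a uniformly
random orthogonal map, and a uniformly random shift modulo the grid of chart
centers. The position of the charts relative to the sensor is then
independent of the data, and the theorem holds up to rigid motions of the
sensors. These affect no diffusion distance.
\end{remark}

\section{Random sampling theorems}\label{sec: sampling}\label{sec:sampling}

We now return to the diffusion distances. Define $\widehat D^{(t)}$ and
$\widehat{\mathcal D}^{(t)}$ by the formulas of Section \ref{sec:diffusion},
with $f_\iota$ replaced by $\widehat f_\iota$ and $\mu_\iota$ replaced by the
uniform measure on the $\iota$-readings.

\begin{theorem}\label{thm:distance}
Suppose that Assumption \ref{ass:model} holds and that $m\ge C_0m_*$. Let
$t\in\N$. With probability at least $1-2n^{-A}$, for all $x\in X_\alpha$ and
$y\in X_\beta$,
\[
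\big|\widehat D^{(t)}(x_\alpha,y_\beta)-D^{(t)}(x_\alpha,y_\beta)\big|
+\big|\widehat{\mathcal D}^{(t)}-\Dt(\Gamma_\alpha,\Gamma_\beta)\big|
\le C\Big(\varepsilon_n+\sqrt{\frac{\log n}{n}}\Big).
\]
\end{theorem}

Whenever $\varepsilon_n\le\sqrt{\log n/n}$, this is the rate obtained in
\cite{CH}, at the same confidence level, with the bijection known.

\begin{proof}[Proof of Theorem \ref{thm:distance}]
The kernels and degrees are bounded above and below. By Theorem
\ref{thm:recover}, replacing $\widehat f_\iota$ by $f_\iota$ therefore changes
both estimators by $O(\varepsilon_n)$. Condition on $|X_\iota|$, which we may
assume is at least $n/2$. The points of $X_\iota$ are then independent with
law $\mu_\iota$. Write $\mu_{\iota,n}$ for their empirical measure.

For a fixed bounded function $F$, Bernstein's inequality applied to $F$ and
to $F^2$ gives, outside an event of arbitrarily small polynomial probability,
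\[
\Big|\int F\,d(\mu_{\iota,n}-\mu_\iota)\Big|
+\Big|\|F\|_{L^2(\mu_{\iota,n})}-\|F\|_{L^2(\mu_\iota)}\Big|
\le C\|F\|_\infty\sqrt{\frac{\log n}{n}}.
\]
For the second term we used that the variance of $F^2$ is at most
$\|F\|_\infty^2\|F\|_{L^2(\mu_\iota)}^2$. A union bound over a net makes this
uniform over any family of functions that is Lipschitz in a parameter from
$X\times X$. Apply it first to $k_\iota(x,\cdot)$, and then to
$a_\iota^{(j)}(x,\cdot)a_\iota(\cdot,y)$ for $1\le j<t$. By induction, the
empirical version of $a_\iota^{(t)}$ has uniform error $O(\sqrt{\log n/n})$.
Applying it to $a_\alpha^{(t)}(x,\cdot)-a_\beta^{(t)}(y,\cdot)$ gives the
pointwise bound, for all $x,y\in X$. Applying it to $x\mapsto
D^{(t)}(x_\alpha,x_\beta)$ then gives the global bound.
\end{proof}

The next theorem shows that $m_*$ is the true threshold. We restrict to
$\sigma\le n^{-1/(d+2s-2)}$. At this noise level $m_*$ already exceeds $n$,
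and a larger $\sigma$ only enlarges the class of models.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, let $X$ be the flat torus $\T^d$, and let $d'=2d$. There are
constants $\Lambda,C$ with the following property. Suppose that
$\sigma\le n^{-1/(d+2s-2)}$, and that as $n\to\infty$ either
\[
m\le\frac{m_*}{(\log n)^C}\qquad\text{or}\qquad
m=o\big(n\,\sigma^{d(s-1)/(2s)}\big).
\]
Then there are two priors on models satisfying Assumption \ref{ass:model}
such that:
\begin{enumerate}
\item The total variation distance between the two resulting laws of the data
tends to zero.
\item For each $t\in\N$, the distance $\Dt(\Gamma_\alpha,\Gamma_\beta)$ tends
uniformly to zero under the first prior, and to a positive constant under
the second.
\end{enumerate}
\end{theorem}

Consequently every estimator of $\Dt$ makes an error of order one, on some
model, with probability at least $1/2-o(1)$. By the proof of Theorem
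\ref{thm:distance}, the conclusion of Theorem \ref{thm:recover} then fails
with any accuracy $o(1)$ in place of $\varepsilon_n$. When the second term of
$m_*$ is the largest, the threshold is determined up to a constant factor.

\section{Applications}\label{sec:app}

\subsection{Geometric graph matching}

When the noise is small, the individual shared points can be identified.

\begin{corollary}\label{cor:match}
Suppose that Assumption \ref{ass:model} holds with $m=n$. There is a
polynomial time algorithm for which the following hold with probability
tending to one.
\begin{enumerate}
\item If $\sigma=o(n^{-1/d})$, it matches all but $o(n)$ readings correctly.
\item If $\sigma=o(n^{-2/d})$ and $s\ge3$, it recovers the bijection exactly.
\end{enumerate}
\end{corollary}

These are the noise levels found in \cite{WWXY} for Gaussian clouds that
differ by an orthogonal map. They are shown there to be optimal even when
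that map is known. Passing to arbitrary smooth sensors thus costs nothing in
either exponent.

\begin{proof}[Proof of Corollary \ref{cor:match}]
Theorem \ref{thm:recover} applies, and $\varepsilon_n\le C\sigma+(\log
n/n)^{s/d}$. Pair each $\alpha$-reading with every $\beta$-reading within
$C\varepsilon_n$ of its vector $\widehat f_\beta$. All true pairs are listed.
A false pair comes from two distinct points of $S$ at distance
$O(\varepsilon_n)$, and the expected number of such pairs of points is
$O(n^2\varepsilon_n^d)$. This is $o(n)$ in the first case and $o(1)$ in the
second.
\end{proof}

\subsection{Regression from shuffled data}

Let $f_\alpha$ be a known embedding with no noise, and let $m=n$. Then we
observe design points $x_i$ and responses $f_\beta(x_i)+\xi_i$ in an unknown
order. Theorem \ref{thm:recover} recovers $f_\beta$ at every design point,
with error $O(\sigma+(\log n/n)^{s/d})$, as soon as
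$\sigma\le cn^{-1/(d+2s-2)}$. The regression function must be an embedding,
but it need not satisfy the monotonicity conditions of \cite{RW,SS}. If the
responses come instead from an independent sample of design points, then
$f_\beta$ is not identifiable.

\section{Conclusion}\label{sec:conclusion}

We have shown that the diffusion distances between two sensors can be
computed with no knowledge of a correspondence, provided that the sensors
share enough points. The number needed is given by \eqref{eq:threshold}, and
it is attained in polynomial time.

Several questions remain. Logarithmic factors separate our bounds for the
first and third terms of $m_*$. The lower bounds for the first two terms use
$\mu_\alpha=\mu_\beta=\nu$, whereas the third uses densities that differ by
$o(1)$. We do not know whether that term is needed when the densities are
exactly equal. Finally, the degree of our polynomial running time is large,
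and a practical version of the search would be of interest.

\appendix

\section{Proof of the recovery theorem}\label{app:upper}

In this appendix we prove Theorem \ref{thm:recover}. The constants that
describe the charts, the lists and $K$ are fixed first, then $L$, and then
$C_0$. We say that an event is \emph{likely} if its complement has
probability at most $n^{-A'}$, where $A'$ can be made as large as we wish by
increasing $L$.

If $C_0$ is large in terms of $L$, then $m\ge C_0m_*$ gives
\[
m\ge Lh^{-d/s},\qquad m^2\ge Ln^2h^{d(s-1)/s},\qquad m\ge Ln^2h^{d+2s-2}.
\]
The first inequality is the definition of $h$. The other two follow from the
second and third terms of $m_*$ when $h=\sigma$, and from the first term when
$h=(L/m)^{s/d}$. Since $m\le n$, it follows that
\begin{equation}\label{eq:scales}
n^{-s/d}\le h\le n^{-1/(d+2s-2)},\qquad h^{d/s}\le r^d\le h^{d/s}\log n,
\qquad h\le r^s\le C\varepsilon_n.
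\end{equation}
In particular $r\to0$ and $h/r\le h^{1/2}$. Set
\[
M\triangleq mr^d,\qquad N\triangleq(r/h)^d,\qquad\kappa\triangleq nh^d.
\]
These are the orders of the number of shared points in a window, of the
number of cubes of side $h$ in a window, and of the number of readings in
such a cube. For some $\gamma=\gamma(d,s)>0$ we have $N\ge h^{-d/2}\ge
n^{4\gamma}$. Hence
\begin{equation}\label{eq:MN}
\begin{gathered}
M\ge L\log n,\qquad M^2\ge LN\kappa^2\log n,\qquad M\ge\kappa n^{2\gamma},\\
N\kappa^2h^{2s-2}\le M/L,\qquad\kappa h^{2s-2}\le1.
\end{gathered}
\end{equation}

\subsection{Charts}

Fix a small constant $r_0$. A chart is a pair $(a,P)$. Here $a$ belongs to the
grid of mesh $r_0/(100\sqrt{d'})$ in $\R^{d'}$, and $P$ belongs to a fixed
finite $r_0$-dense set of orthogonal projections of rank $d$. We identify the
range of $P$ with $\R^d$. A reading $w$ lies in the chart if $|w-a|\le r_0$
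and $|P(w-a)|\le r_0/2$. Its coordinate is then $P(w-a)$.

Call the chart \emph{good} for a sensor $f$ if there is $x_0\in X$ such that
$|f(x_0)-a|\le r_0/20$, and $|v-Pv|\le|v|/10$ for all $v$ tangent to $f(X)$ at
$f(x_0)$. The good charts form a deterministic set of bounded size.

Take a good chart and put $\U=f^{-1}(B(a,2r_0))$. By Assumption
\ref{ass:model}, $\U$ has diameter $O(r_0)$, and every chord $v$ of $f(\U)$
satisfies $|v-Pv|\le|v|/5$. Hence $\Phi\triangleq P(f-a)$ is a diffeomorphism
of $\U$ onto a set containing $B(0,r_0)$, and $\Phi$ and $\Phi^{-1}$ have
bounded $C^s$ norms. The reading $f(x)+\xi$ lies in the chart exactly when
$x\in\U$ and $|\Phi(x)+P\xi|\le r_0/2$. Thus the coordinates form a Poisson
process on $B(0,r_0/2)$ with intensity $np$, where $p$ is the convolution of
a $C^{s-1}$ density with the law of $P\xi$. In particular,
\begin{equation}\label{eq:p}
p\ge c,\qquad\|p\|_{C^{s-1}}\le C.
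\end{equation}

The algorithm keeps the grid points $a$ within $r_0/40$ of some reading. For
each of them, it chooses $P$ to minimize the largest value of
$|(I-P)(w-w')|$ over readings $w,w'\in B(a,r_0)$. It is likely that the sample
is $r_0^2$-dense in $X$. A projection close to the tangent one achieves the
value $O(r_0^2)$, so the minimizer does too. By density, this forces
$|v-Pv|\le Cr_0|v|$ for tangent vectors $v$. So all chosen charts are good.
Moreover, every reading is within $r_0/100$ of a chosen center, and every
point of $f(X)$ is within $r_0/50$ of one.

In Step 2 we use the points $u\in(r/\sqrt d)\Z^d\cap B(0,r_0/20)$. There are
at most $Cn$ of them. We write $B=B(u,2r)$. Given good charts for the two
sensors, we write $\varphi=\Phi_\beta\circ\Phi_\alpha^{-1}$ for the true
transition map, wherever it is defined.

\subsection{Candidate maps}

The lists are built by the classical construction of Kolmogorov and
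Tikhomirov \cite{KT}.

\begin{lemma}\label{lem:list}
There is a list $\F_u$ of at most $n^C$ maps $g:B\to B(0,r_0/4)$, computable in
polynomial time, with the following properties. Each $g$ is a
$C$-bi-Lipschitz diffeomorphism onto its image, and $\|g\|_{C^s}\le C$. If the
center of a good $\beta$-chart is within $r_0/50$ of
$f_\beta(\Phi_\alpha^{-1}(u))$, then some $g\in\F_u$ satisfies
$|g-\varphi|\le Ch$ on $B$. The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Let $\ell=h^{1/s}\le r$, and let $z$ run over the points of $\ell\Z^d$ in the
cube of side $8r$ centered at $u$. By \eqref{eq:scales} there are $O(\log n)$
of them. Consider all arrays $(T_z)$ of $\R^d$-valued polynomials of degree
at most $s-1$ such that, for $0\le j<s$:
\begin{enumerate}
\item The derivatives of order $j$ of $T_z$ at $z$ are bounded by $C$, and are
integer multiples of $\ell^{s-j}$.
\item If $z$ and $z'$ are adjacent, then
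$|\nabla^j(T_z-T_{z'})(z)|\le C\ell^{s-j}$.
\end{enumerate}
There are $h^{-C}$ choices for the first polynomial. There are $O(1)$ choices
for each later one, given an adjacent one. So the arrays can be listed in
time $n^{C}$.

Set $g=\sum_z\theta_zT_z$, where $(\theta_z)$ is a smooth partition of unity at
scale $\ell$. Near $z$, the derivatives of order $j\le s$ of
$g-T_z=\sum_{z'}\theta_{z'}(T_{z'}-T_z)$ are $O(\ell^{s-j})$. Hence
$\|g\|_{C^s}\le C$. Keep the maps with $|g(u)|\le r_0/5$ for which the least
singular value of $\nabla g(u)$ is at least a small constant. Since $r\to0$,
they have the stated properties. Rounding the Taylor polynomials of $\varphi$
gives an admissible array with $|g-\varphi|\le C\ell^s$ and
$|\nabla g-\nabla\varphi|\le C\ell^{s-1}$, and this map is kept.
\end{proof}

\subsection{Accidental pairs}

Fix two good charts, a point $u$ and a map $g\in\F_u$. Regard the points of
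$S$, $S_\alpha$ and $S_\beta$, marked by their type and their noise, as one
Poisson process $\{\omega_i\}$. Let $y(\omega)$ be the coordinate of the
$\alpha$-reading of $\omega$. Let $z(\omega)\in B$ be the preimage under $g$ of
the coordinate of its $\beta$-reading. Define
\[
F(\omega,\omega')\triangleq\chi\Big(\frac{y(\omega)-u}{r}\Big)
K\Big(\frac{y(\omega)-z(\omega')}{h}\Big),
\]
with $F=0$ if $y(\omega)$ or $z(\omega')$ is undefined. Then
\begin{equation}\label{eq:split}
\score(g)=\sum_iF(\omega_i,\omega_i)+\sum_{i\ne j}F(\omega_i,\omega_j).
\end{equation}
Only shared points contribute to the first sum.

\begin{lemma}\label{lem:accident}
For each fixed $\delta>0$, it is likely that
$|\sum_{i\ne j}F(\omega_i,\omega_j)|\le\delta M$.
\end{lemma}

\begin{proof}
We bound the three terms of \eqref{eq:chaos}. The points $y(\omega_i)$ have
intensity $np_\alpha$. The points $z(\omega_i)$ have intensity $nq$, where
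$q=(p_\beta\circ g)|\det\nabla g|$. By \eqref{eq:p} and Lemma \ref{lem:list},
both $p_\alpha$ and $q$ have bounded $C^{s-1}$ norm on $B$.

Put $w=\chi((\cdot-u)/r)\,p_\alpha$ and $K_h=h^{-d}K(\cdot/h)$. Splitting
$p_\alpha$ into its Taylor polynomial of degree $s-2$ at $u$ and the remainder
gives $w=w_1+w_2$, where
\[
|\nabla^{2s-2}w_1|\le Cr^{-(2s-2)},\qquad|\nabla^{s-1}w_2|\le C.
\]
For each $j\le3s$, the vanishing moments allow us to write $K$ as a sum of
derivatives of order $j$ of smooth compactly supported functions. We
integrate by parts, placing $s-1$ derivatives on $q$, $s-1$ on $w_2$ and
$2s-2$ on $w_1$. Since $(h/r)^{2s-2}\le h^{s-1}$, we obtain
\begin{equation}\label{eq:moments}
\sup_{B(u,r)}|K_h*q|+\sup|K_h(-\,\cdot)*w|\le Ch^{s-1},\qquad
\Big|\int w\,(K_h*q)\Big|\le Cr^dh^{2s-2}.
\end{equation}
The first term of \eqref{eq:chaos} equals $n^2h^d\int w\,(K_h*q)$. By
\eqref{eq:moments} and \eqref{eq:MN}, its absolute value is at most
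$CN\kappa^2h^{2s-2}\le CM/L$.

The function $G$ in \eqref{eq:chaos} is bounded by $C\kappa h^{s-1}$, again by
\eqref{eq:moments}. It is supported on a set of intensity $O(N\kappa)$, so
$\int G^2\le CN\kappa^2$. By \eqref{eq:bernstein} and \eqref{eq:MN}, it is
likely that $|I_1(G)|\le\delta M/3$.

For the last term, cover $B(u,r)$ by $O(N)$ disjoint cubes $Q$ of side $h$.
Then $I_2(F)=\sum_QZ_Q$, where $Z_Q=I_2(F\,1_{\{y(\omega)\in Q\}})$. Since
$\sigma\le h$, the variable $Z_Q$ depends only on the sample points in two
balls of radius $Ch$ in $X$. The first is located by $\Phi_\alpha^{-1}(Q)$ and
the second by $\Phi_\beta^{-1}(g(Q))$. All these maps are bi-Lipschitz, so each
ball meets the balls of only $O(1)$ other cubes. The $Z_Q$ therefore split
into $O(1)$ families of independent variables. They have mean zero and
variance at most $C\kappa^2$.

We truncate them at a level $b$, using \eqref{eq:I2}. Fix a large $A''$. If
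$\kappa\le n^{-\gamma}$, then the two balls contain at least $j$ points with
probability at most $(C\kappa)^j$. Hence $\PP(|Z_Q|>b)\le n^{-A''}$ for a
constant $b=b(A'')$. If $\kappa>n^{-\gamma}$, the moment bound gives the same
conclusion for $b=n^{\gamma/2}(1+\kappa)$, and then $b\le2Mn^{-\gamma/2}$ by
\eqref{eq:MN}. In both cases
\[
M/b\ge c(A'')\,L\log n.
\]
Since $N\le n^s$, it is likely that no $Z_Q$ is changed by the truncation. By
the Cauchy--Schwarz inequality, the means of the truncated variables have
total size at most $CN\kappa n^{-A''/2}=o(1)$. Apply \eqref{eq:bernstein} to
each family, with $v\le CN\kappa^2\le CM^2/(L\log n)$. We conclude that it is
likely that $|I_2(F)|\le\delta M/3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:recover}}

\begin{proof}
There are at most $n^C$ choices of good charts, $u$ and $g$, with $C$
independent of $L$. We may therefore assume that the likely events hold for
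all of them at once. Fix a chosen $\alpha$-chart and a point $u$.

The number of shared points with $y(\omega)\in B(u,r/2)$ is Poisson, with mean
at least $2c_1M$ for a constant $c_1>0$. It is likely to be at least $c_1M$.
By Lemma \ref{lem:list}, there are a chosen $\beta$-chart and a map $g\in\F_u$
with $|g-\varphi|\le Ch$. For this map, every shared point with $y(\omega)\in
B(u,r)$ has $z(\omega)$ defined and $|y(\omega)-z(\omega)|\le C_1h$. The
constant $C_1$ does not depend on $K$, and we take $K=1$ on $B(0,C_1)$. The
first sum in \eqref{eq:split} is then at least $c_1M$.

Apply Lemma \ref{lem:accident} with $\delta=c_1/4$. The highest score is at
least $3c_1M/4$, so the first sum in \eqref{eq:split} for $\widehat g$ is at
least $c_1M/2$. Thus, for $\widehat g$, at least $c_2M$ shared points have
$F(\omega,\omega)\ne0$, where $c_2=c_1/(2\|K\|_\infty)$. For each fixed
candidate the number of such points is Poisson. If its mean is at most
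$c_2M/2$, it is likely to be less than $c_2M$. So for $\widehat g$ the mean
exceeds $c_2M/2$.

Now let $\varphi$ be the transition map into the winning chart. Since $\nu$ has
bounded density and $\sigma\le h$, the lower bound on the mean gives
\[
\big|\{y\in B:\ \varphi(y)\text{ is defined and }
|\varphi(y)-\widehat g(y)|\le Ch\}\big|\ge cr^d.
\]
On this set $|\varphi|\le r_0/3$. Since $r\to0$, the map $\varphi$ is defined on
all of $B$. By Taylor's theorem, $\varphi-\widehat g$ is within $Cr^s$ of a
polynomial of degree $s-1$. The Remez inequality \cite{BG} states that the
supremum of such a polynomial on $B$ is at most $C$ times its supremum on any
subset of volume $c|B|$. As $h\le r^s$, we conclude that
\[
\sup_B|\varphi-\widehat g|\le Cr^s.
\]

It remains to analyze Step 3. If the reading of $x$ has coordinate $y\in
B(u,r)$, then $v_0\triangleq\widehat g(y)=\Phi_\beta(x)+O(r^s)$. The map
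$\Psi=f_\beta\circ\Phi_\beta^{-1}$ has bounded $C^s$ norm, and a $\beta$-reading
with coordinate $v$ equals $\Psi(v)+O(\sigma)$. Hence the Taylor polynomial of
$\Psi$ at $v_0$ fits the readings over $B(v_0,r)$ with error $O(r^s)$. So does
the fitted polynomial.

Since $nr^d\ge L\log n$, it is likely that the coordinates of the
$\beta$-readings are $\delta'r$-dense in every such ball, for any fixed
$\delta'>0$. For small $\delta'$, the supremum of a polynomial of degree $s-1$
on the ball is at most twice its maximum on such a set. Thus the two
polynomials differ by $O(r^s)$ at $v_0$, and
\[
\widehat f_\beta=\Psi(v_0)+O(r^s)=f_\beta(x)+O(\varepsilon_n).
\]
Also $|\widehat f_\alpha-f_\alpha(x)|\le\sigma$.

The algorithm evaluates polynomially many scores and solves one linear
program for each reading. An additive error of one in each score is
harmless, so $g^{-1}$, $\chi$ and $K$ are needed only to accuracy $n^{-C}$. The
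running time is therefore polynomial.
\end{proof}

\section{Proof of the lower bound}\label{app:lower}

In this appendix we prove Theorem \ref{thm:lower}. Let $\T^d=\R^d/\Z^d$ and
\[
f_0(x)=(e^{2\pi ix_1},\ldots,e^{2\pi ix_d})\in\R^{2d}.
\]
Let $\varphi_0$ be the identity for the first prior, and the shear
$x\mapsto(x_1+x_2,x_2,\ldots,x_d)$ for the second. In all our models
\[
f_\alpha=f_0,\qquad f_\beta=f_0\circ\varphi_0\circ\psi,
\]
where $\psi$ is a volume preserving diffeomorphism close to the identity in
$C^s$. The measure $\nu$ is uniform. As $n\to\infty$, the map $\psi$ tends
uniformly to the identity, and the densities of $\mu_\alpha$ and $\mu_\beta$
tend uniformly to one.

This already gives the second claim of the theorem. Indeed, $\Dt$ tends to
its value for $\psi=\mathrm{id}$ and uniform densities, which is zero under the
first prior. In that limit $a_\alpha$ is a convolution kernel. Its Fourier
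coefficients are positive, as those of $e^{2\cos2\pi x}$ are, and they tend to
zero at infinity. If the limit of $\Dt$ vanished for the shear, these
coefficients would be constant along the orbits of the transposed shear in
$\Z^d$. Some of those orbits are infinite, so this is impossible.

We prove the first claim with one construction for each term of $m_*$. For
each $n$ we use the construction belonging to the largest term, or the second
construction if $m=o(n\sigma^{d(s-1)/(2s)})$. We write $\rho=m/n$, which tends
to zero. In the second and third constructions, both sensors have the noise
density
\[
\eta_\sigma(w)=\sigma^{-2d}\eta(w/\sigma),\qquad
\eta(w)=c\,e^{-1/(1-|w|^2)}\,1_{\{|w|<1\}}.
\]

\subsection{The likelihood ratio}

Let $\lambda$ be a nonatomic probability measure. Let $T(y,z)$ be the density,
with respect to $\lambda\otimes\lambda$, of a coupling of $\lambda$ with itself.
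Form two clouds $(Y,Z)$ from a Poisson process of pairs with intensity $mT$,
adding to each cloud a Poisson process with intensity $(n-m)\lambda$. Let
$\PP_0$ be the law of two independent Poisson processes with intensity
$n\lambda$. The density of $(Y,Z)$ with respect to $\PP_0$ is
\[
L_T=e^m\sum_\pi(1-\rho)^{|Y|+|Z|-2|\pi|}\,(\rho/n)^{|\pi|}
\prod_{(y,z)\in\pi}T(y,z),
\]
where $\pi$ runs over the partial matchings between $Y$ and $Z$.

Let $\G$ be a family of finite sets that is closed under taking subsets.
Define $L_T^\G$ by keeping only the matchings whose endpoints in $Y$ form a set
in $\G$. For a second such density $T'$, put
$R(y,y')=\int T(y,z)T'(y',z)\,d\lambda(z)$.

\begin{lemma}\label{lem:cycles}
With $\tau$ running over the permutations of $\{1,\ldots,k\}$,
\[
\E_0\big[L_T^\G L_{T'}^\G\big]\le\sum_{k\ge0}\frac{\rho^{2k}}{k!}\sum_\tau
\int1_\G(\{y_1,\ldots,y_k\})\prod_{i=1}^kR(y_i,y_{\tau(i)})\,d\lambda^k.
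\]
If $\G$ contains all finite sets and $T,T'$ are square integrable, the right
side equals $\exp\big(\sum_{j\ge1}\rho^{2j}\Tr(R^j)/j\big)$.
\end{lemma}

\begin{proof}
The union of two matchings splits the points into alternating paths and
alternating cycles. We count an isolated point as a path with no edges, and a
common edge as a cycle. Bound the two indicators of $\G$ by the indicator that
the points of $Y$ lying on cycles form a set in $\G$. In the expansion of
$\E_0$ as a sum of integrals, the paths and the cycles then contribute
separate factors.

The kernels along a path integrate to one. A path with $j\ge0$ edges thus has
weight $n^{j+1}(\rho/n)^j(1-\rho)^2$. For each $j$ there are two types of path,
and neither has a nontrivial automorphism. By the exponential formula, the
paths contribute
\[
\exp\Big(2n(1-\rho)^2\sum_{j\ge0}\rho^j\Big)=e^{2n-2m}.
\]
This cancels the factor $e^{2m}$ from the two densities and the factor
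$e^{-2n}$ from $\PP_0$.

A union of cycles with $k$ points in each cloud has weight
$n^{2k}(\rho/n)^{2k}=\rho^{2k}$. Labeling its points in $Z$ through the first
matching and integrating them out gives the stated sum. The last claim is the
exponential formula for the cycles of $\tau$.
\end{proof}

\subsection{Random volume preserving maps}

\begin{lemma}\label{lem:maps}
There are $c_0,C_2>0$ such that the following holds whenever $1/\ell\in\N$,
$\ell\le c_0$ and $0<a\le c_0\ell$. There is a random volume preserving
diffeomorphism $\psi$ of $\T^d$ such that:
\begin{enumerate}
\item $|\nabla^j(\psi-\mathrm{id})|\le Ca\ell^{-j}$ for $0\le j\le s$.
\item For each $x$, the point $\psi(x)$ has a density bounded by $Ca^{-d}$.
\item The restrictions of $\psi$ to sets at mutual distances at least
$C_2\ell$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
For each point $z$ of the grid of mesh $\ell$, choose an independent vector $v$
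uniformly in $B(0,a)$. Let $\theta$ be a smooth cutoff equal to one on
$B(z,2\sqrt d\,\ell)$ and supported in $B(z,3\sqrt d\,\ell)$. In coordinates
centered at $z$, the field
\[
V^i=\frac1{d-1}\sum_j\partial_j\big(\theta\,(v^ix^j-v^jx^i)\big)
\]
is divergence free, and equals $v$ on the smaller ball. Color the grid with
$O(1)$ colors so that fields of one color have disjoint supports. Let $\psi$ be
the composition of their time one flows, taken color by color.

The first claim follows by scaling. The third holds because $\psi(x)$ depends
only on the vectors attached to grid points within $4\sqrt d\,\ell$ of $x$. For
the second, let $z$ be a grid point nearest to $x$. When its color acts, the
current image of $x$ is translated by $v$, and so it acquires a density
bounded by $Ca^{-d}$. The later maps are independent of this image and
preserve volume.
\end{proof}

We call $\ell$ the scale and $a$ the amplitude. We will compose independent
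such maps, with $\sum_ja_j\ell_j^{-s}$ small. By the chain rule and induction,
every partial composition is then within $C\sum_ja_j\ell_j^{-s}$ of the
identity in $C^s$. In particular it is $2$-bi-Lipschitz, and Assumption
\ref{ass:model} holds with a fixed $\Lambda$.

\subsection{The first term}

Suppose that $m\le3n^{2/(s+1)}/(\log n)^C$. We use uniform densities and no
noise. Let $\psi_j$ have scale $\ell_j=2^{-j}$ and amplitude
$a_j=\ell_j^s/(\log n)^2$, for $j_0\le j\le J$. Here $j_0$ is a large constant,
and $J$ is the first index with $2C_2\ell_J\le n^{-3}$. Put
$\Psi_j=\psi_j\circ\cdots\circ\psi_{j_0}$ and $\psi=\Psi_J$. Note that
$\sum_ja_j\ell_j^{-s}\to0$.

It suffices to show that the law of $(X_\alpha,\psi(X_\beta))$ is within $o(1)$
of $\PP_0$, with $\lambda$ the volume on $\T^d$. Indeed, $\PP_0$ is unchanged
when $\varphi_0$ is applied to the second cloud.

\begin{lemma}\label{lem:finite}
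Let $E\subset\T^d$ be an $n^{-3}$-separated set of $k\ge1$ points, and let
\[
H(E)\triangleq\max_{\mathcal T}\prod_{\{x,x'\}\in\mathcal T}\dist(x,x')^{-sd},
\]
where $\mathcal T$ runs over the spanning trees on $E$. Then
$(\psi(x))_{x\in E}$ has a joint density bounded by $(C\log^{2d}n)^kH(E)$.
Moreover, $E$ has at most $C^k$ permutations that are $5$-bi-Lipschitz.
\end{lemma}

\begin{proof}
Order $E$ so that $x_{i+1}$ is a point farthest from
$E_i=\{x_1,\ldots,x_i\}$. Put $\delta_{i+1}=\dist(x_{i+1},E_i)$ and
$\delta_1=\sqrt d$. The $\delta_i$ are nonincreasing, and $E_i$ is
$\delta_i$-separated. Joining each point to a nearest predecessor gives a
spanning tree, so $\prod_i\delta_i^{-sd}\le H(E)$.

Let $E^{(j)}=\{x_i:\delta_i\ge2C_2\ell_j\}$. Let $b_j$ be the essential supremum
of the joint density of $(\Psi_j(x))_{x\in E^{(j)}}$. We use the conventions
$E^{(j_0-1)}=\emptyset$, $b_{j_0-1}=1$ and $\Psi_{j_0-1}=\mathrm{id}$. The set
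$\Psi_{j-1}(E^{(j)})$ is $C_2\ell_j$-separated. So the joint density at $(z_x)$
is
\[
\E\prod_{x\in E^{(j)}}t_j(\Psi_{j-1}(x),z_x),
\]
where $t_j(w,\cdot)$ is the density of $\psi_j(w)$. Bound the factors with
$x\notin E^{(j-1)}$ by $Ca_j^{-d}$. Since $\psi_j$ preserves volume, we have
$\int t_j(w,z)\,dw=1$. The product of the remaining factors therefore has
expectation at most $b_{j-1}$, and
\[
b_j\le b_{j-1}\,(Ca_j^{-d})^{|E^{(j)}\setminus E^{(j-1)}|}.
\]
Each $x_i$ first appears at a scale $\ell_j\ge c\delta_i$. This proves the
density bound.

Now let $\tau$ be a $5$-bi-Lipschitz permutation. Let $\tau_i:E_i\to E_i$ send
$x$ to the point of $E_i$ nearest to $\tau(x)$, with ties going to the lowest
index. There is one possibility for $\tau_1$, and $\tau_k=\tau$. We claim that
$\tau_i$ leaves $O(1)$ possibilities for $\tau_{i+1}$.

Put $\delta=\delta_{i+1}$, so that $\dist(\tau_i(x),\tau(x))\le\delta$. For $x\in
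E_i$, the point $\tau_{i+1}(x)$ is either $\tau_i(x)$ or $x_{i+1}$. The second
case requires $\dist(\tau_i(x),x_{i+1})\le2\delta$. Only $O(1)$ points $x$
satisfy this inequality, since their images under $\tau$ are
$\delta/5$-separated and lie within $3\delta$ of $x_{i+1}$. Finally, let $x'$ be
a nearest predecessor of $x_{i+1}$. Then $\tau_{i+1}(x_{i+1})$ is one of the
$O(1)$ points of $E_{i+1}$ within $7\delta$ of $\tau_i(x')$. This proves the
claim and the lemma.
\end{proof}

For a large constant $C_3$, define
\[
W(E)\triangleq\big(C_3\,mn^{-2}\log^{2d}n\big)^{|E|}H(E),\qquad
\Theta\triangleq\E\sum_EW(E)^{1/s},
\]
where the sum runs over the nonempty $n^{-3}$-separated subsets of $S$. There
are $k^{k-2}\le e^kk!$ trees on $k$ labeled points. In $W^{1/s}$ each edge of a
tree carries the weight $\dist^{-d}$, whose integral over distances at least
$n^{-3}$ is $O(\log n)$. Hence
\[
\Theta\le\sum_{k\ge1}\Big(Cm\,\big(mn^{-2}\log^{2d}n\big)^{1/s}\log n\Big)^k.
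\]
This tends to zero by our assumption on $m$.

Let $\G$ consist of the $n^{-3}$-separated sets all of whose nonempty subsets
$E$ satisfy $W(E)\le1$. By Markov's inequality,
$\PP(S\notin\G)\le\Theta+Cm^2n^{-3d}=o(1)$.

To obtain densities, perturb the points of the second cloud by independent
vectors with a bounded density $\omega$ supported in $B(0,\delta)$, where
$\delta\le n^{-3}/8$. Given $\psi$, the likelihood ratio is then $L_T$ with
$T(x,z)=\omega(z-\psi(x))$. Let $\bar L$ and $\bar L^\G$ be the averages of $L_T$
and $L_T^\G$ over $\psi$. Apply Lemma \ref{lem:cycles} to two independent copies
$\psi,\psi'$. For $E=\{x_1,\ldots,x_k\}\in\G$, a permutation $\tau$ contributes
\[
\E\int\prod_{i=1}^k\omega(z_i-\psi(x_i))\,\omega(z_i-\psi'(x_{\tau(i)}))\,dz.
\]
This vanishes unless $\tau$ is $5$-bi-Lipschitz on $E$. Averaging first over
$\psi$ shows that it is at most the density bound of Lemma \ref{lem:finite}.
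Since $\rho^2=m\cdot mn^{-2}$, both parts of that lemma give
\[
\E_0(\bar L^\G)^2\le1+\E\sum_{\emptyset\ne E\subset S}1_\G(E)\,W(E)\le1+\Theta.
\]
In the last step we used that $W\le W^{1/s}$ on $\G$. Also $\bar L^\G\le\bar L$,
and $\E_0\bar L^\G=\PP(S\in\G)=1-o(1)$. It follows that $\E_0|\bar L-1|=o(1)$,
uniformly in $\delta$. Total variation distance is lower semicontinuous under
weak convergence, so we may let $\delta\to0$. This completes the first case.

\subsection{The second term}

Suppose that $\zeta\triangleq\rho^2\sigma^{-d(s-1)/s}\to0$. We use uniform
densities and the noise $\eta_\sigma$. A reading of either sensor has density
$\lambda(y)=\int\eta_\sigma(y-f_0(x))\,dx$, whatever $\varphi_0$ and $\psi$ are.
We show that under each prior the law of the data is within $o(1)$ of the
corresponding $\PP_0$.

Define
\[
Q(x,x')\triangleq\int\frac{\eta_\sigma(y-f_0(x))\,\eta_\sigma(y-f_0(x'))}
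{\lambda(y)}\,dy.
\]
Then $Q(x,\cdot)$ is a probability density supported within $C\sigma$ of $x$.
Since $\eta$ is radial, $Q(x,x)$ does not depend on $x$. The Cauchy--Schwarz
inequality therefore gives
\[
\sup Q\le\int Q(x,x)\,dx\le\|\eta_\sigma\|_\infty\,|\{\lambda>0\}|\le C\sigma^{-d}.
\]
Let $T,T'$ be the densities of a true pair of readings for two
$2$-bi-Lipschitz volume preserving maps $\psi,\psi'$. Then
\[
\Tr R=\iint Q(x,x')\,Q\big(\varphi_0\psi(x),\varphi_0\psi'(x')\big)\,dx\,dx'
\le C\sigma^{-d}V_0,
\]
where
\[
V_0\triangleq\big|\{x:\dist(\psi(x),\psi'(x))\le\sigma_0\}\big|,
\qquad\sigma_0=C_4\sigma.
\]
Taking $\psi'=\psi$ shows that $\|T\|_{HS}^2\le C\sigma^{-d}$. The operators $T$
and $T'$ are contractions, so $|\Tr(R^j)|\le C\sigma^{-d}$ for $j\ge2$. Since
$s\ge2$, we have $\rho^4\sigma^{-d}\le\zeta^2$. Let $\bar L$ be the average of
$L_T$ over a prior on $\psi$. By Lemma \ref{lem:cycles},
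\begin{equation}\label{eq:second}
\E_0\bar L^2\le e^{C\zeta^2}\,\E\,e^{\theta_0V_0},\qquad
\theta_0\triangleq C\rho^2\sigma^{-d},
\end{equation}
where $\psi$ and $\psi'$ are independent draws from the prior.

We now choose the prior. For a large integer $b$ and $0\le j\le J$, let
$\psi_j$ have scale $\ell_j=b^{j-J-1}$ and amplitude $a_j=C_5b\sigma_j$, where
$\sigma_j=b^{3j/2}\sigma_0$. By Lemma \ref{lem:maps} we can fix $C_5$, and then
$b$, so that for all $w,w'$,
\begin{equation}\label{eq:step}
\PP\big(\dist(\psi_j(w),w')\le\sigma_j\big)\le\tfrac12b^{-d},\qquad
\sigma_j+\dist(\psi_j(w),w)\le\sigma_{j+1}.
\end{equation}
The numbers $a_j\ell_j^{-s}$ decrease geometrically in $j$. Take $J$ as large as
possible so that their sum is below a small constant. Then $\ell_0$ is
comparable to $\sigma^{1/s}$, and $\sum_ja_j\le C\sigma^{1-3/(2s)}\to0$. Put
$\psi=\psi_0\circ\cdots\circ\psi_J$, and
\[
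V_j\triangleq\big|\{x:\dist(\psi_j\circ\cdots\circ\psi_J(x),\psi'(x))
\le\sigma_j\}\big|,\qquad0\le j\le J+1,
\]
where the empty composition is the identity.

Condition on $\psi'$ and on $\psi_{j+1},\ldots,\psi_J$. By \eqref{eq:step}, the
conditional mean of $V_j$ is at most $\frac12b^{-d}V_{j+1}$. Change variables to
$w=\psi_{j+1}\circ\cdots\circ\psi_J(x)$, which preserves volume, and cut the
torus into cubes of side $\ell_j$. This writes $V_j$ as a sum of variables with
values in $[0,\ell_j^d]$. By Lemma \ref{lem:maps}, they split into $O(1)$
independent families. Apply H\"older's inequality to the families, and use
$e^x\le1+2x$ on $[0,1]$. We obtain
\[
\E\big[e^{\theta V_j}\,\big|\,\psi',\psi_{j+1},\ldots,\psi_J\big]
\le\exp\big(\theta b^{-d}V_{j+1}\big)
\qquad\text{whenever }0\le\theta\ell_j^d\le c.
\]
Use this successively with $\theta=\theta_0b^{-jd}$, for $j=0,\ldots,J$. At each
step $\theta\ell_j^d=\theta_0\ell_0^d\le C\zeta$, so the condition holds. Since
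$V_{J+1}\le1$, we get
\[
\E\,e^{\theta_0V_0}\le e^{\theta_0\ell_0^d}\le e^{C\zeta}.
\]
By \eqref{eq:second}, $\E_0(\bar L-1)^2\to0$. This completes the second case.

\subsection{The third term}

Suppose that $m\le3n^2\sigma^{d+2s-2}/(\log n)^C$. As $m\ge1$, this forces
$\sigma\ge n^{-1}$. We take $\psi=\mathrm{id}$, the noise $\eta_\sigma$, and the
densities
\[
\mu_\alpha=(1+G/n)\,dx,\qquad\mu_\beta=(1-G/n)\,dx.
\]
The function $G$ will be Gaussian. The negative correlation between the two
densities then cancels the positive correlation due to the shared points.

Since $G$ is unbounded, we compute with signed measures. Pairs of clouds can be
superposed, and this defines a convolution of finite signed measures on pairs
of clouds. Its unit $\delta_\emptyset$ is the point mass at the empty pair. For
such a measure $\Pi$, with total mass $\Pi(1)$, set
\[
\Poi(\Pi)\triangleq e^{-\Pi(1)}\sum_{j\ge0}\Pi^{*j}/j!.
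\]
Writing $\Pi_-$ for the negative part, we have
\begin{equation}\label{eq:signed}
\begin{gathered}
\Poi(\Pi+\Pi')=\Poi(\Pi)*\Poi(\Pi'),\\
\|\Poi(\Pi)\|\le e^{2\|\Pi_-\|},\qquad
\|\Poi(\Pi)-\delta_\emptyset\|\le e^{2\|\Pi\|}-1.
\end{gathered}
\end{equation}
The law of the data is $\Poi(\Pi_0+\Pi[G])$. Here $\Pi_0$ is the intensity of
single readings and true pairs when $G=0$. The measure $\Pi[G]$ is linear in
$G$. It places single $\alpha$-readings at points of intensity $G$, and single
$\beta$-readings at points of intensity $-G$.

Let $(e_k)_{k\in\Z^d\setminus\{0\}}$ be the real trigonometric orthonormal basis
for the functions of mean zero. The function $\eta$ is in the Gevrey class of
order two, and $f_0\circ\varphi_0$ is real analytic. So the $k^{\rm th}$ Fourier
coefficient of $x\mapsto\eta_\sigma(y-f_0(\varphi_0(x)))$ is at most
$C\sigma^{-d}e^{-c\sqrt{\sigma|k|}}$. It vanishes for $y$ outside a set of volume
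$C\sigma^d$. Hence
\begin{equation}\label{eq:gevrey}
\|\Pi[e_k]\|\le Ce^{-c\sqrt{\sigma|k|}}.
\end{equation}
Let $(g_k)$ be independent standard Gaussian variables, and let
$k_0=\sigma^{-1}\log^3n$. Define
\[
G\triangleq\sqrt m\sum_{0<|k|\le k_0}g_ke_k,\qquad
\Pi'\triangleq\sqrt m\sum_{|k|>k_0}g_k\Pi[e_k].
\]
We need three estimates. First, \eqref{eq:gevrey} gives
$\E\,e^{2\|\Pi'\|}\to1$. Second, Gaussian tail bounds on a net show that, on an
event $\mathcal E$ of probability $1-o(1)$,
\[
\|G/n\|_{C^{s-1}}\le C\,\frac{\sqrt{m\log n}}{n}\,k_0^{d/2+s-1}=o(1).
\]
On $\mathcal E$ the model satisfies Assumption \ref{ass:model}. Our prior is
the law of $G$ conditioned on $\mathcal E$.

Third, let $F=\|(|G|-n/4)_+\|_{L^2}$. The negative part of $\Pi_0+\Pi[G]$ has
mass at most $\int(|G|-n/2)_+\le F^2/n$. The variable $F$ is a
$\sqrt m$-Lipschitz function of $(g_k)$, and it vanishes on $\mathcal E$. By
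Gaussian concentration about the median \cite{BLM}, $\PP(F>x)\le e^{-x^2/(2m)}$.
Since $m=o(n)$, it follows from \eqref{eq:signed} that
\[
\E\,\|\Poi(\Pi_0+\Pi[G])\|^2\le\E\,e^{4F^2/n}\le2.
\]

Now $G$ and $\Pi'$ are independent. By the three estimates, \eqref{eq:signed}
and the Cauchy--Schwarz inequality, the law of the data under our prior is
within $o(1)$, in total variation, of the signed measure
\[
\mathbb M\triangleq\E\,\Poi(\Pi_0+\Pi[G]+\Pi').
\]
It remains to show that $\mathbb M$ does not depend on $\varphi_0$.

Let $u,v:\R^{2d}\to[-1,0]$ be measurable. Put
$\bar u(x)=\int u(y)\,\eta_\sigma(y-f_0(x))\,dy$, and define $\bar v$ in the same
way. The integral of $\prod_{y\in Y}(1+u(y))\prod_{z\in Z}(1+v(z))$ against
$\mathbb M$ is
\[
\exp\Big(n\int\bar u+n\int\bar v+m\int\bar u\,(\bar v\circ\varphi_0)\Big)\;
\E\exp\Big(\sqrt m\sum_{k\ne0}g_k\,\langle e_k,\bar u-\bar v\circ\varphi_0\rangle\Big).
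\]
The expectation equals
\[
\exp\Big(\frac m2\int(\bar u-\bar v\circ\varphi_0)^2
-\frac m2\Big(\int\bar u-\int\bar v\Big)^2\Big).
\]
The two terms containing $\int\bar u\,(\bar v\circ\varphi_0)$ cancel. Since
$\varphi_0$ preserves volume, what remains does not depend on $\varphi_0$. These
integrals determine a finite signed measure on pairs of finite clouds, as one
sees by scaling $1+u$ and $1+v$, comparing coefficients and polarizing. So
$\mathbb M$ is the same for the two priors. This completes the third case and
the proof of Theorem \ref{thm:lower}. \qed

\end{document}
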